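\documentclass[british]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\WAP}{WAP}
\DeclareMathOperator{\supp}{supp}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\title{Limits in semigroup compactifications of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
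\begin{document}

\begin{abstract}
We give a short proof of Leibtag's theorem that three properties of a
connected affine algebraic group over a local field of characteristic zero
coincide: closedness of all continuous homomorphic images, decomposability
of unitary representations into pieces that are finite-dimensional or mixing
modulo their kernels, and the Eberlein property. We deduce all three from one
statement about nets that converge in a topological group or in a compact
semitopological semigroup. The same statement shows that these algebraic
groups are compactification-centric. We assume neither the classification of
sealed groups nor the semisimple or abelian case of the theorem.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Leibtag \cite{Leibtag}, which
identifies three rigidity properties of algebraic groups over local fields.
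We begin by recalling them.

A topological group is \emph{sealed} if its image under each continuous
homomorphism to a Hausdorff topological group is closed. Bader and Leibtag
\cite{BL} determined which connected affine algebraic groups over local
fields of characteristic zero are sealed.

A unitary representation of a locally compact group is \emph{mixing} if its
matrix coefficients vanish at infinity. The basic result on mixing is the
theorem of Howe and Moore \cite{HM}. For semisimple Lie groups it was
extended to weakly almost periodic functions by Veech \cite{Veech}. Bader
and Gelander \cite{BG} derived both mixing and sealedness for semisimple
groups over local fields from a single theorem.

Finally, let $E(G)$ be the set of uniform limits of matrix coefficients of
unitary representations of $G$. It lies in the algebra $\WAP(G)$ of weakly
almost periodic functions, and $G$ is \emph{Eberlein} when the two coincide.
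By work of Rudin and Ramirez \cite{Rudin,Ramirez}, a locally compact abelian
group is Eberlein only if it is compact. Connected Eberlein groups were
characterised by Mayer \cite{Mayer}. For algebraic groups one has the
following.

\begin{mthm}[Leibtag]\label{mthm:main}
Suppose that $G=\mathbf G(k)$, where $\mathbf G$ is a connected affine
algebraic group over a local field $k$ of characteristic zero. Then each of
the following conditions implies the others.
\begin{enumerate}
\item $G$ is sealed.
\item Each strongly continuous unitary representation of $G$ splits as a
Hilbert direct sum $\bigoplus_j\pi_j$ in which every $\pi_j$ is
finite-dimensional or is mixing as a representation of the locally compact
group $G/\ker\pi_j$.
\item $G$ is Eberlein.
\end{enumerate}
\end{mthm}

The second main result of \cite{Leibtag} is the analogue of a theorem of
Ruppert on connected groups \cite[III.5.1]{Ruppert}.

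\begin{mthm}[Leibtag]\label{mthm:centric}
Every group $G=\mathbf G(k)$ as above, sealed or not, is
\emph{compactification-centric}: if $\varphi$ is a continuous homomorphism
from $G$ onto a dense subgroup of a compact semitopological semigroup $S$,
then $s\varphi(G)=\varphi(G)s$ for all $s\in S$.
\end{mthm}

In \cite{Leibtag}, Theorem~\ref{mthm:centric} is proved first, by induction
for solvable-by-compact groups and then through minimal parabolic subgroups.
A second induction describes the weakly almost periodic compactification of
a sealed group and leads to Theorem~\ref{mthm:main}. That argument also
relies on the classification of sealed groups \cite{BL}, the semisimple case
\cite{BG}, the abelian case \cite{Rudin,Ramirez}, and an extension theorem
of Cowling and Rodway \cite{CR}.

Our proof needs none of these four results, and replaces the two inductions
by one statement. For a normal $k$-subgroup $\mathbf N\lhd\mathbf G$, let
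$N^+$ be the group generated by the unipotent elements of $N=\mathbf N(k)$.
Call $\mathbf N$ \emph{admissible} if $N^+$ has finite index in $N$. The
trivial subgroup is admissible.

\begin{mthm}\label{mthm:limits}
Let $G=\mathbf G(k)$ be as above, let $S$ be a topological group or a
compact semitopological semigroup, and let $\varphi\colon G\to S$ be a
continuous homomorphism with dense image. Suppose that $\varphi(g_i)\to s$.
Among the admissible subgroups with $\varphi(N^+)s=\{s\}$, let $\mathbf N$
be any one of maximal dimension. Then, along a subnet,
\[
        g_i=c_iz_i,
\]
where $(c_i)$ converges in $G$ and each $z_i$ is central modulo $N$. If
$G/N$ has compact centre, one may take $z_i\in N^+$.
\end{mthm}

The idea is as follows. Let $F$ be the stabiliser of a point of $S$. If an
element of $G$ is a word of \emph{fixed length} in elements of $F$ and
arbitrarily small elements of $G$, then it belongs to $F$. So if $F$
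contains a unipotent one-parameter group, it contains every group generated
in a bounded number of steps by arbitrarily close conjugates of it. This
applies equally to vector groups and to $\SL_2(k)$, and these two cases are
enough to find a normal subgroup of $G$ inside $F$.

Theorem~\ref{mthm:centric} and the three properties in
Theorem~\ref{mthm:main} each follow from Theorem~\ref{mthm:limits} in one
paragraph, the latter under the assumption that the quotients of $G$ have
compact centre. When this assumption fails, three direct constructions show
that the properties fail too.

Several ingredients are borrowed. From \cite[\S\S4--5]{Leibtag} we take the
study of stabilisers in a compactification, the rescaling and
iterated-commutator arguments that produce unipotent elements in them, the
use of a minimal ideal to pass to limits, the separation of points by
regular representations, and the use of a scalar weak limit to obstruct
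mixing. All are proved here in the form needed.
Definition~\ref{def:mautner} extends to longer words Margulis's form of the
Mautner lemma \cite{MargulisICM}, and Proposition~\ref{prop:mautner} is a
version of the Mautner phenomenon of Moore and Wang \cite{Moore,Wang}. The
reduction to $\SL_2$ appears in \cite{HM}, and the use of bounded generation
to propagate almost invariance is familiar from \cite{Shalom}. Our converse
constructions adapt the Bohr compactification argument for minimal groups
(compare \cite[\S4]{BL}), the thin sets of \cite{Rudin,Ramirez,Chou}, and
classical Riesz products.

\section{Preliminaries}\label{sec:prelim}

Topological groups and semigroups are Hausdorff, and unitary representations
are strongly continuous. From now on $k$, $\mathbf G$ and $G$ are as in the
first sentence of Theorem~\ref{mthm:main}. Thus $G$ is locally compact and
second countable. We do not relabel subnets.

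\begin{remark}\label{rem:lift}
Let $C\lhd G$ be closed. If $g_iC\to cC$ in $G/C$, then $g_i=c_iz_i$ with
$c_i\to c$ and $z_i\in C$. Indeed, fix a compatible metric on $G$. The
distance from $c$ to $g_iC$ tends to zero because the quotient map is open,
and we choose $c_i\in g_iC$ within twice this distance of $c$.
\end{remark}

\subsection{Semigroups and envelopes}

A semigroup with a topology is \emph{semitopological} if its multiplication
is separately continuous. We use two classical theorems, see
\cite{Ellis,Ruppert,BJM}.
\begin{enumerate}
\item[(S1)] (Ellis) A separately continuous action of a locally compact
group on a compact Hausdorff space is jointly continuous.
\item[(S2)] (Ryll-Nardzewski) A compact semitopological semigroup with a
dense subgroup has exactly one minimal ideal, and this ideal is a compact
topological group.
\end{enumerate}

We call a homomorphism $\varphi\colon G\to S$ as in
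Theorem~\ref{mthm:limits} an \emph{envelope} of $G$. We suppress $\varphi$,
writing $gs$ for $\varphi(g)s$, writing $g_i\to s$ for $\varphi(g_i)\to s$,
and denoting the closure of $\varphi(N)$ by $\overline N$. By density
$\varphi(1)$ is the identity of $S$. The left and right actions of $G$ on
$S$ are jointly continuous, by (S1) in the compact case.

The \emph{opposite envelope} is $g\mapsto\varphi(g^{-1})$, with values in
$S$ with its multiplication reversed. It exchanges left and right, and if
$g_i\to s$ in the original envelope, then $g_i^{-1}\to s$ in the opposite
one.

\subsection{Weakly almost periodic functions}

Two compact envelopes will be used, see \cite{BJM}. One is the weak-operator
closure $S_\pi$ of $\pi(G)$, for a unitary representation $\pi$. The other
is the weakly almost periodic compactification $w(G)$, for which
$C(w(G))=\WAP(G)$. By Grothendieck's criterion \cite{Grothendieck}, a
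bounded continuous function $f$ on a group is weakly almost periodic exactly
when
\[
        \lim_m\lim_l f(x_my_l)=\lim_l\lim_m f(x_my_l)
\]
for all sequences for which both sides exist.

The set $E(G)$ is a unital $C^*$-subalgebra of $\WAP(G)$. It contains the
pullback of $C_0(G/C)$ for each closed $C\lhd G$, since the coefficients of
the regular representation of $G/C$ are uniformly dense in $C_0(G/C)$.

\subsection{Algebraic groups}

Boldface letters denote affine $k$-groups. The matching italic and Gothic
letters denote their $k$-points and their Lie algebras over $k$. We use the
following standard facts, valid in characteristic zero.
\begin{enumerate}
\item[(A1)] A surjective $k$-homomorphism is open on $k$-points
\cite[\S3.1]{PR}. Hence, on $k$-points, any $k$-homomorphism has closed
image and is open onto it, and it is proper if its kernel is finite.
\item[(A2)] If $\mathbf H$ is connected, every identity neighbourhood of $H$
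is Zariski dense in $\mathbf H$ \cite[\S3.1]{PR}, the kernel of $\Ad$ is
$Z(\mathbf H)$, and the ideals of $\mathfrak h$ are its $\Ad(H)$-invariant
subspaces \cite[\S\S3 and~7]{Borel}.
\item[(A3)] (Jacobson--Morozov) If $\mathbf A$ is semisimple and
$0\neq Y\in\mathfrak a$ is nilpotent, some $k$-homomorphism
$\SL_2\to\mathbf A$ maps the upper unitriangular subgroup of $\SL_2(k)$ onto
$\exp(kY)$ \cite[VIII.11]{Bourbaki}.
\item[(A4)] (Borel--Tits) Let $\mathbf A$ be connected, semisimple and
almost $k$-simple, and let $\mathbf U_1,\mathbf U_2$ be the unipotent
radicals of two opposite proper parabolic $k$-subgroups. Then $U_1$ and
$U_2$ generate $A^+$, and $A^+$ has finite index in $A$. See
\cite[\S6]{BT} or \cite[I.1.5 and~I.2.3]{Margulis}.
\end{enumerate}

We regard each affine group as a subgroup of some $\GL_d$ and use maximum
norms on vector spaces. The exponential series maps a neighbourhood of $0$
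in $\mathfrak g$ into $G$, and it maps the nilpotent matrices in
$\mathfrak g$ onto the unipotent elements of $G$.

\begin{remark}\label{rem:plus}
For a normal $k$-subgroup $\mathbf N\lhd\mathbf G$, the group $N^+$ is
normal in $G$. It is generated by divisible groups $\exp(kY)$, so all its
actions on finite sets are trivial. If $\mathbf N$ is admissible, then $N^+$
is a $\sigma$-compact subgroup of finite index in $N$. By Baire's theorem it
is then open in $N$, hence closed in $G$.
\end{remark}

\begin{lemma}\label{lem:exp}
Suppose that $X_i\to0$ and $\Ad(g_i)X_i\to Y$ in $\mathfrak g$, where
$g_i\in G$. Then $Y$ is nilpotent, and for each $\lambda\in k$,
\[
        \exp(\lambda X_i)\longrightarrow1,
        \qquad
        g_i\exp(\lambda X_i)g_i^{-1}\longrightarrow\exp(\lambda Y).
\]
\end{lemma}

\begin{proof}
Conjugation preserves characteristic polynomials, so $Y^d=0$. It remains to
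see that the exponential series converges uniformly near $\lambda Y$. Given
$0<\delta<1$, every matrix $X$ close enough to $\lambda Y$ has operator norm
$\|X^d\|\leq\delta^d$, and so $\|X^j\|=O(\delta^j)$ uniformly in $X$. This
suffices, since $|1/j!|$ grows at most exponentially.
\end{proof}

\section{Mautner subgroups}\label{sec:mautner}

This section contains all the semigroup theory behind
Theorem~\ref{mthm:limits}. It makes no use of the algebraic structure of
$G$.

\begin{definition}\label{def:mautner}
A subgroup $F$ of a topological group is a \emph{Mautner subgroup} if
\[
        \bigcap_\Omega(\Omega F)^m=F\qquad\text{for every }m\geq1,
\]
where $\Omega$ runs over the symmetric identity neighbourhoods.
\end{definition}

The case $m=2$ gives the usual Mautner lemma:
\begin{equation}\label{eq:mautner}
        f_i\in F,\quad x_i\to1,\quad f_ix_if_i^{-1}\to y
        \qquad\Longrightarrow\qquad y\in F.
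\end{equation}

For the next two lemmas, fix an envelope $\varphi\colon G\to S$, a point
$s\in S$, and a normal subgroup $N\lhd G$ whose orbit $Ns$ is finite.

\begin{lemma}\label{lem:stabiliser}
The set $F=\{g\in G:gs\in Ns\}$ is a Mautner subgroup containing $N$.
\end{lemma}

\begin{proof}
Since $gNs=Ngs$, the set $F$ is the stabiliser of the finite set $Ns$. If
$S$ is a topological group, then $F=\varphi^{-1}(\varphi(N))$ is closed and
normal, and the sets $(\Omega F)^m=\Omega^mF$ intersect in $F$.

Let $S$ be compact. For $f\in C(S)$, $t\in S$ and $g\in G$, put
\[
        \tilde f(t)=\sum_{x\in Ns}f(tx),
        \qquad
        \ell(g)=\sup_{t\in S}|\tilde f(tg)-\tilde f(t)|.
\]
Then $\ell(gh)\leq\ell(g)+\ell(h)$ and $\ell$ vanishes on $F$. By joint
continuity and compactness, $\ell(g)\to0$ as $g\to1$. Hence $\ell(g)=0$ for
$g\in\bigcap_\Omega(\Omega F)^m$. Taking $t=1$, we see that every
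$f\in C(S)$ has the same sum over $gNs$ as over $Ns$. So $gNs=Ns$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $g_i\to s$ in $S$, and let $a_i\to a$ and $b_i\to b$ in $G$. If
$a_ig_ib_i\in Ng_i$ for all $i$, then $asb\in Ns$. In particular,
$sN\subseteq Ns$.
\end{lemma}

\begin{proof}
Write $a_ig_ib_i=n_ig_i$ with $n_i\in N$. If $S$ is a topological group,
then $\varphi(n_i)\to asbs^{-1}$, and this limit lies in the finite set
$\varphi(N)$.

Let $S$ be compact. By (S2), the minimal ideal $M$ of $\overline N$ is a
compact group, with identity $e$ say. Conjugation by $G$ preserves
$\overline N$, hence $M$, so $e$ commutes with $G$. Moreover, $et=t$
whenever $t\in S$ and $Nt$ is finite. Indeed, $et\in\overline Nt=Nt$, so
$t\in Net\subseteq eS$. This applies to $t=s$ and to $t=asb$.

Pass to a subnet with $en_i\to m\in M$. Applying (S1) to the action of $M$
on $eS$, we get
\[
        asb=e\,asb=\lim_i e\,a_ig_ib_i=\lim_i\,(en_i)(eg_i)
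        =ms\in\overline Ns=Ns.
\]
For the last assertion, take $a_i=1$ and $b_i=b\in N$.
\end{proof}

Applying the last assertion to $S$ and to its opposite, we obtain, for every
$N\lhd G$ and $s\in S$,
\begin{equation}\label{eq:sides}
        Ns=\{s\}\quad\Longleftrightarrow\quad sN=\{s\}.
\end{equation}

\section{Limits of nets in algebraic groups}\label{sec:limits}

We now prove Theorems~\ref{mthm:limits} and~\ref{mthm:centric}. The main
step is to pass from one unipotent subgroup to a normal subgroup.

\subsection{Normal subgroups inside Mautner subgroups}

\begin{prop}\label{prop:mautner}
Let $F\leq G$ be a Mautner subgroup containing $\exp(kY)$ for some nonzero
nilpotent $Y\in\mathfrak g$. Then $F$ contains $A^+$ for an admissible
subgroup $\mathbf A\lhd\mathbf G$ of positive dimension.
\end{prop}

\begin{proof}
Let $\mathfrak F$ be the set of all nonzero nilpotent $Y\in\mathfrak g$ with
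$\exp(kY)\subseteq F$. Let $\mathfrak a$ be minimal among the ideals of
$\mathfrak g$ that meet $\mathfrak F$, and fix
$Y\in\mathfrak a\cap\mathfrak F$. Then $\mathfrak a$ is the ideal generated
by $Y$. We claim that
\begin{equation}\label{eq:ideal}
        [\mathfrak a,\mathfrak b]=0\quad\text{or}\quad
        [\mathfrak a,\mathfrak b]=\mathfrak a
        \qquad\text{for every ideal }\mathfrak b\text{ of }\mathfrak g.
\end{equation}
Suppose that $[\mathfrak a,\mathfrak b]\neq0$. The centraliser of
$\mathfrak b$ is an ideal, so it does not contain $Y$. Choose
$X\in\mathfrak b$ with $[Y,X]\neq0$, and let $r\geq1$ be maximal with
$W=(\ad Y)^rX\neq0$. As $|\lambda|\to\infty$,
\[
        r!\,\lambda^{-r}X\longrightarrow0,
        \qquad
        \Ad(\exp\lambda Y)(r!\,\lambda^{-r}X)\longrightarrow W.
\]
Lemma~\ref{lem:exp} and \eqref{eq:mautner} give $W\in\mathfrak F$. Since $W$
lies in the ideal $[\mathfrak a,\mathfrak b]\subseteq\mathfrak a$,
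minimality proves \eqref{eq:ideal}.

It follows that $\mathfrak a$ is abelian or simple. Indeed, by
\eqref{eq:ideal}, every ideal of $\mathfrak g$ properly contained in
$\mathfrak a$ is central in $\mathfrak a$, and $\mathfrak a$ is perfect
unless it is abelian. In the perfect case the radical of $\mathfrak a$ is
such an ideal. Thus $\mathfrak a$ is reductive and perfect, hence
semisimple. Its simple factors are ideals of $\mathfrak g$ and are not
central in $\mathfrak a$, so there is only one.

Let $\Omega$ be an arbitrary symmetric identity neighbourhood in $G$.

\emph{The abelian case.} By (A2), the set $\Ad(\Omega)Y$ spans
$\mathfrak a$. Choose a basis $\Ad(x_1)Y,\dots,\Ad(x_n)Y$ with
$x_j\in\Omega$. It consists of commuting nilpotent matrices, so
$\exp(\mathfrak a)$ is the group of $k$-points of a normal vector subgroup
$\mathbf A$, and
\[
        A^+=A=\prod_{j=1}^n x_j\exp(kY)x_j^{-1}\subseteq(\Omega F)^{2n}.
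\]
As $n=\dim\mathfrak a$ does not depend on $\Omega$, we get $A\subseteq F$.

\emph{The simple case.} Being a perfect ideal, $\mathfrak a$ is the Lie
algebra of a connected normal $k$-subgroup $\mathbf A$ \cite[\S7]{Borel},
which is semisimple and almost $k$-simple. Let
$\theta\colon\SL_2\to\mathbf A$ be given by (A3), so that
$\theta(U)\subseteq F$ for the upper unitriangular group $U$. Choose
$x\in\SL_2(k)$, not upper triangular, with $\theta(x)\in\Omega$. If $v$ is
the first standard basis vector of $k^2$, then $U$ and $xUx^{-1}$ are the
upper and lower unitriangular groups in the basis $v,xv$. By row reduction,
every element of $\SL_2(k)$ is a product of four matrices taken alternately
from these two groups. Therefore
\[
        \theta(\SL_2(k))=\theta\bigl((UxUx^{-1})^2\bigr)
        \subseteq(\Omega F)^5,
\]
and so $\theta(\SL_2(k))\subseteq F$.

In particular, the nontrivial cocharacter
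$\chi(\lambda)=\theta(\operatorname{diag}(\lambda,\lambda^{-1}))$ maps
$k^\times$ into $F$. The cocharacters $\chi$ and $\chi^{-1}$ define opposite
proper parabolic $k$-subgroups of $\mathbf A$. Each $k$-point of their
unipotent radicals is contracted to $1$ under conjugation by
$\chi(\lambda)$, as $|\lambda|\to0$ or as $|\lambda|\to\infty$. By
\eqref{eq:mautner} these points lie in $F$, and (A4) completes the proof.
\end{proof}

\subsection{Convergence modulo a normal subgroup}

Let $\mathbf N\lhd\mathbf G$ be a normal $k$-subgroup and put
$\mathbf H=\mathbf G/\mathbf N$. By (A1), the quotient map
$p\colon\mathbf G\to\mathbf H$ identifies $G/N$ with the open and closed
subgroup $p(G)$ of $H$. By (A2),
\begin{equation}\label{eq:centre}
        Z(G/N)=p(G)\cap Z(\mathbf H)=p(G)\cap\ker\Ad.
\end{equation}

\begin{proofof}{Theorem~\ref{mthm:limits}}
We keep this notation. The orbit $Ns$ is finite, since $\mathbf N$ is
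admissible and $N^+$ fixes $s$. Let $F$ be as in
Lemma~\ref{lem:stabiliser}. Since $p\colon G\to H$ is open and its kernel
lies in $F$, the group $p(F)$ is a Mautner subgroup of $H$. Put
\[
        T_i=\Ad(p(g_i))\in\GL(\mathfrak h).
\]

We claim that $(T_i)$ has a bounded subnet. Otherwise $\|T_i\|\to\infty$.
Rescaling vectors at which these norms are attained, we find, along a
subnet, $X_i\to0$ in $\mathfrak h$ with $T_iX_i\to Y\neq0$. By
Lemma~\ref{lem:exp}, $Y$ is nilpotent and, for fixed $\lambda\in k$,
\[
        x_i=\exp(\lambda X_i)\longrightarrow1,
        \qquad
        y_i=p(g_i)x_ip(g_i)^{-1}\longrightarrow\exp(\lambda Y).
\]
Eventually $x_i$ and $y_i$ lie in $p(G)$, and hence so does
$\exp(\lambda Y)$. By Remark~\ref{rem:lift}, lift $y_i$ to $a_i\to a$ and
$x_i^{-1}$ to $b_i\to1$ in $G$. Then $a_ig_ib_i\in Ng_i$, so $a\in F$ by
Lemma~\ref{lem:limit}. Thus $\exp(kY)\subseteq p(F)$.

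Proposition~\ref{prop:mautner} now gives an admissible
$\mathbf A\lhd\mathbf H$ of positive dimension with $A^+\subseteq p(F)$. Put
$\mathbf N_1=p^{-1}(\mathbf A)$. Every nilpotent element of $\mathfrak a$
has a nilpotent preimage in $\mathfrak n_1$, namely the nilpotent part of
any preimage. Hence $p(N_1^+)=A^+$. It follows that
\[
        [N_1:N_1^+]\leq[A:A^+]\,[N:N^+]<\infty
        \qquad\text{and}\qquad N_1^+\subseteq F.
\]
So $\mathbf N_1$ is admissible, and $N_1^+$ permutes the finite set $Ns$. By
Remark~\ref{rem:plus} it fixes $s$. This contradicts the maximality of
$\dim\mathbf N$ and proves the claim.

By \eqref{eq:sides}, the same subgroup $\mathbf N$ satisfies the hypothesis
of the theorem for the opposite envelope, in which $g_i^{-1}\to s$. Hence
$(T_i^{-1})$ is also bounded along a further subnet, and we may assume that
$(T_i)$ converges in $\GL(\mathfrak h)$.

Let $C$ be the kernel of $\Ad\circ p$ in $G$. By (A1), $G/C$ embeds as a
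closed subgroup of $\GL(\mathfrak h)$, so $(g_iC)$ converges. Since
$C/N=Z(G/N)$ by \eqref{eq:centre}, Remark~\ref{rem:lift} gives the required
factorisation. If this centre is compact, then $G/N^+\to G/C$ has compact
kernel. So a subnet converges in $G/N^+$, and we apply
Remark~\ref{rem:lift} to $N^+$ instead.
\end{proofof}

\begin{proofof}{Theorem~\ref{mthm:centric}}
Let $s\in S$. Take $\mathbf N$ and a net $g_i=c_iz_i\to s$ as in
Theorem~\ref{mthm:limits}, with $c_i\to c$. For $b\in G$,
\[
        (c_ib^{-1}c_i^{-1})\,g_i\,b=c_ib^{-1}z_ib\in Ng_i.
\]
Lemma~\ref{lem:limit} gives $cb^{-1}c^{-1}sb\in Ns$, so $sb\in Gs$. Thus
$sG\subseteq Gs$, and the opposite envelope gives the reverse inclusion.
\end{proofof}

\section{Closed images and harmonic analysis}\label{sec:harmonic}

As in \cite{Leibtag}, we obtain Theorem~\ref{mthm:main} together with a
criterion in terms of centres.

\begin{theorem}\label{thm:equivalences}
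Each of the conditions \textup{(1)--(3)} in Theorem~\ref{mthm:main} is
equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item $Z(G/N)$ is compact for every closed normal subgroup $N\lhd G$.
\item $Z(G/\mathbf N(k))$ is compact for every normal $k$-subgroup
$\mathbf N\lhd\mathbf G$.
\end{enumerate}
\end{theorem}

\subsection{Closed images}

\begin{prop}\label{prop:sealed}
If \textup{(5)} holds, then $G$ is sealed.
\end{prop}

\begin{proof}
Let $\varphi$ be a continuous homomorphism into a topological group, and let
$s\in S=\overline{\varphi(G)}$. Theorem~\ref{mthm:limits} gives
$s=\lim_i\varphi(c_iz_i)$, where $c_i\to c$ in $G$ and $\varphi(z_i)s=s$.
Since $S$ is a group, $\varphi(z_i)=1$. Hence $s=\varphi(c)$.
\end{proof}

\subsection{Density of matrix coefficients}

\begin{prop}\label{prop:eberlein}
If \textup{(5)} holds, then $G$ is Eberlein.
\end{prop}

\begin{proof}
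By the Stone--Weierstrass theorem, it suffices to show that $E(G)$ separates
the points of $S=w(G)$. Suppose that it does not separate $s$ and $t$. Take
$\mathbf N$ and $g_i=c_iz_i\to s$ as in Theorem~\ref{mthm:limits}, with
$c_i\to c$ and $z_i\in N^+$. Put $L=\overline{N^+}\subseteq S$. Then
$s\in cL=Lc$ by joint continuity, and $Ls=sL=\{s\}$ by \eqref{eq:sides}.

Choose $h_j\in G$ with $h_j\to t$. For every
$f\in C_0(G/N^+)\subseteq E(G)$,
\[
        \lim_jf(h_jN^+)=\lim_if(g_iN^+)=f(cN^+).
\]
Hence $h_jN^+\to cN^+$, and Remark~\ref{rem:lift} shows that $t\in cL=Lc$ as
well. In particular, $s=(tc^{-1})s\in tS$. Exchanging the roles of $s$ and
$t$ gives $t\in sS$, and therefore $Lt=\{t\}$. Since $sc^{-1}$ and $c^{-1}t$
both lie in $L$, we conclude that
\[
        t=(sc^{-1})t=s(c^{-1}t)=s.\qedhere
\]
\end{proof}

\subsection{Unitary representations}

\begin{prop}\label{prop:representations}
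If \textup{(5)} holds, every unitary representation of $G$ is a direct sum
of representations that are mixing modulo their kernels.
\end{prop}

\begin{proof}
By Zorn's lemma, it suffices to find one nonzero subrepresentation of this
kind in each nonzero representation $(\pi,\mathcal H)$. Among the admissible
subgroups with $\mathcal H^{N^+}\neq\{0\}$, choose $\mathbf N$ of maximal
dimension. Let $\sigma$ be the subrepresentation on $\mathcal H^{N^+}$.

Suppose that $\sigma$ is not mixing modulo its kernel. Then there is a net
$(g_i)$ tending to infinity in $G/\ker\sigma$ with $\sigma(g_i)\to s\neq0$
in $S_\sigma$. The group $N^+$ fixes $s$. Any subgroup that fixes $s$ on the
left fixes the nonzero vectors in its range. So $\mathbf N$ has maximal
dimension in the sense of Theorem~\ref{mthm:limits}. Since
$N^+\subseteq\ker\sigma$, that theorem gives a subnet converging in
$G/\ker\sigma$, a contradiction.
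\end{proof}

\subsection{Quotients with noncompact centre}

In the next three propositions, $N\lhd G$ is closed and the centre $Z$ of
$Q=G/N$ is noncompact. Fix symmetric compact identity neighbourhoods
$K_1\subseteq K_2\subseteq\cdots$ in $Q$ whose interiors cover $Q$.

\begin{prop}\label{prop:not-sealed}
The group $G$ is not sealed.
\end{prop}

\begin{proof}
The Bohr compactification $\beta\colon Z\to bZ$ is injective and has dense
image. It is not onto, as otherwise $Z$ would be compact by the open mapping
theorem. Its graph $\Delta$ is a closed central subgroup of $Q\times bZ$.
The image of $G$ in $(Q\times bZ)/\Delta$ is not closed, because its
preimage in $Q\times bZ$ is $Q\times\beta(Z)$.
\end{proof}

\begin{prop}\label{prop:not-eberlein}
The group $G$ is not Eberlein.
\end{prop}

\begin{proof}
Any compact subset of $Q$ can be moved off any other by an element of $Z$.
So for $n=1,2,\dots$ we can choose first $a_{n1},\dots,a_{nn}\in Z$ and then
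$b_{n1},\dots,b_{nn}\in Z$, one at a time, in such a way that the sets
\[
        K_na_{ni}b_{nj}\qquad(n\geq1,\ 1\leq i,j\leq n)
\]
are pairwise disjoint. Let $D$ be the set of all products $a_{ni}b_{nj}$,
and put $\Sigma=K_1D$. If $z\neq z'$ in $D$ and $z'z^{-1}\in K_n$, then both
were chosen before stage $n$. Hence each compact set contains $z'z^{-1}$ for
only finitely many such pairs. As $D$ is central, it follows that
\begin{equation}\label{eq:thin}
        \Sigma\cap x\Sigma\ \text{ and }\ \Sigma\cap\Sigma x
        \ \text{ are relatively compact for all }x\notin K_1K_1.
\end{equation}

Let $\zeta_n$ be a primitive $n$th root of unity, and let $\psi$ be a
continuous function supported in $K_1$ with $\psi(1)=1$. Put
\[
        f(x)=\sum_{n\geq1}\sum_{i,j=1}^n
        \zeta_n^{ij}\,\psi\bigl(x(a_{ni}b_{nj})^{-1}\bigr).
\]
The summands are central translates of $\psi$, up to scalars of modulus one,
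and have disjoint supports. So $f$ is bounded, is left and right uniformly
continuous, and vanishes off $\Sigma$.

We check Grothendieck's criterion. Suppose that both iterated limits of
$f(x_my_l)$ exist. If one of the two sequences has a convergent subsequence,
the limits agree by uniform continuity. Otherwise both sequences tend to
infinity, and we claim that both limits vanish. If
$\lim_m\lim_lf(x_my_l)\neq0$, choose $m,m'$ with nonzero inner limits and
with $x=x_mx_{m'}^{-1}\notin K_1K_1$. Then $x_my_l\in\Sigma\cap x\Sigma$ for
all large $l$, contrary to \eqref{eq:thin}. The other limit is symmetric.
Thus the pullback of $f$ lies in $\WAP(G)$.

Now let $u(g)=\langle\pi(g)\xi,\eta\rangle$ be a matrix coefficient of $G$.
Fix $n$, and lift $a_{ni},b_{nj}$ to $a_i,b_j\in G$. Then
$f(a_ib_j)=\zeta_n^{ij}$ and
$u(a_ib_j)=\langle\pi(b_j)\xi,\pi(a_i)^{-1}\eta\rangle$. The matrix
$(\zeta_n^{-ij})_{i,j}$ is $\sqrt n$ times a unitary matrix, so the
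Cauchy--Schwarz inequality gives
\[
        n^2\bigl(1-\|f-u\|_\infty\bigr)
        \leq\Bigl|\sum_{i,j=1}^n\zeta_n^{-ij}u(a_ib_j)\Bigr|
        \leq n^{3/2}\|\xi\|\,\|\eta\|.
\]
Letting $n\to\infty$, we get $\|f-u\|_\infty\geq1$. Hence $f\notin E(G)$.
\end{proof}

\begin{prop}\label{prop:not-decomposable}
If $N=\mathbf N(k)$ for a normal $k$-subgroup $\mathbf N$, then condition
\textup{(2)} of Theorem~\ref{mthm:main} fails.
\end{prop}

\begin{proof}
Squaring is an endomorphism of $Z(\mathbf G/\mathbf N)$ with finite kernel.
By (A1) and \eqref{eq:centre} it is proper on $Z$. So for each compact
subset of $Q$, there is $z\in Z$ with both $z$ and $z^2$ outside it.

Let $\phi_0$ be a continuous, compactly supported, positive definite
function on $Q$ with $\phi_0(1)=1$. Recursively, choose a compact set $L_n$
containing $K_n$, $\supp\phi_{n-1}$, and $L_m\cup L_mz_m$ for all
$1\leq m<n$. Then choose $z_n\in Z$ with $z_n,z_n^2\notin L_n^{-1}L_n$, and
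put
\[
        \phi_n(x)=\phi_{n-1}(x)+\tfrac12\phi_{n-1}(xz_n)
                  +\tfrac12\phi_{n-1}(xz_n^{-1}).
\]
This function is positive definite: if $\phi_{n-1}$ is the diagonal
coefficient of a vector $\xi$, then $\phi_n$ is that of
$(\xi+z_n\xi)/\sqrt2$. For $x\in L_n$, the points $xz_n^{\pm1}$ and $xz_n^2$
lie outside $L_n$, so
\[
        \phi_n(x)=\phi_{n-1}(x),
        \qquad
        \phi_n(xz_n)=\tfrac12\phi_{n-1}(x).
\]
Thus $(\phi_n)$ is eventually constant on each compact set. Its limit $\phi$
is continuous and positive definite, with $\phi(1)=1$ and
$\phi(xz_n)=\frac12\phi(x)$ for $x\in L_n$.

Let $(\pi,\xi)$ be the cyclic representation of $Q$ associated with $\phi$.
For $x,y\in Q$,
\[
        \langle\pi(z_n)\pi(x)\xi,\pi(y)\xi\rangle=\phi(y^{-1}xz_n)
        \longrightarrow\tfrac12\langle\pi(x)\xi,\pi(y)\xi\rangle.
\]
Hence $\pi(z_n)\to\frac12I$ weakly, and the same holds in every
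subrepresentation. But if a representation $\sigma$ of $G$ is
finite-dimensional or mixing modulo its kernel, then each element of
$S_\sigma$ is unitary or zero. So $\pi$, viewed as a representation of $G$,
has no nonzero subrepresentation of either kind.
\end{proof}

\begin{proofof}{Theorems~\ref{thm:equivalences} and~\ref{mthm:main}}
Clearly (4) implies (5). By Propositions~\ref{prop:sealed},
\ref{prop:eberlein} and~\ref{prop:representations}, condition (5) implies
(1), (2) and (3). By Propositions~\ref{prop:not-sealed}
and~\ref{prop:not-eberlein}, each of (1) and (3) implies (4). By
Proposition~\ref{prop:not-decomposable}, condition (2) implies (5).
\end{proofof}

\end{document}
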